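# Rewiring Dynamical Networks on Their Attractors: Exact Criticality from Rare Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bornholdt and Rohlf found numerically that a threshold network approaches its critical connectivity when nodes frozen on an attractor gain inputs and all others lose them. We prove a corrected form of this observation, in the regime where neutral noise reshuffles the links between runs. Let a frozen node gain its link only with probability $N^{-\alpha}$, for any $0<\alpha<1$. Then, from every initial condition, the average sensitivity converges to its critical value 1 and the in-degree distribution to an explicit law, with an error that is a power of $1/N$. Activity is measured on the true attractor, and no annealed approximation or moment closure is used. The same holds for Boolean networks. The correction is needed: on random networks the unbiased rule settles above $K=2$, whereas $K_c\approx1.849$.

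---

Gene regulation, neural tissue and many other systems are modeled as sparse directed networks of binary switches. Such networks have an ordered phase, in which perturbations die out, and a chaotic phase, in which they spread. It has long been suggested that living networks operate on the boundary between the two [1].

This boundary is usually located with the annealed approximation [2], which gives the critical mean connectivity $K_c\approx1.849$ for random threshold networks [3]. On the ordered side, the frozen core [4] controls the actual dynamics, and rigorous results exist [5]. Attractors on the chaotic side are less accessible. Mean numbers of short cycles can be computed [6]. Recently Marcus, Turner, Bunin and Derrida [7] obtained the first two moments of the number of fixed points, and showed that fixed points can persist in the chaotic phase in well-separated clusters. A trajectory might end in such a cluster after an exponentially long transient, and this is the main obstacle below.

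Bornholdt and Rohlf [8] proposed a local mechanism for reaching the boundary: add an input to a node that is constant on the attractor, and remove one otherwise. Their simulations extrapolate to $K=2$, and they attributed this to a step in the fraction of frozen nodes at $K_c$. Similar numerical results followed for Boolean networks [9] and other variants [10].

Analytical treatments have avoided attractors. Droste, Do and Gross [11] treated a stochastic excitable network by moment closure. They found criticality when links are created much more slowly than they are deleted, a separation of rates familiar from sandpiles [12]. Haruna [13] replaced the attractor test by a perturbation test and solved the resulting model in the annealed approximation. That model is critical when a rate ratio is set to exactly 1. Self-organized criticality has been proved for other systems, such as mean-field forest fires [14] and activated random walk [15], but we know of no proof for a network rewired according to its attractors.

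In this Letter we combine the attractor rule of [8] with the slow growth of [11] and give such a proof. We first define the model and state the results. We then establish the underlying phase transition and derive the convergence from it. Finally we turn to Boolean networks, to the limits of the method, and to natural systems.

Consider $N$ nodes with states $\sigma_i=\pm1$. Node $i$ has $k_i$ input links. A link $\ell$ has a source $j_\ell$ and a sign $c_\ell=\pm1$, and carries the *value* $c_\ell\sigma_{j_\ell}$. Repeated sources and self-links are allowed. All nodes are updated in parallel by

$$\sigma_i(t+1)=\operatorname{sgn}\Big(\sum_{\ell\text{ into }i}c_\ell\,\sigma_{j_\ell}(t)\Big),\qquad \operatorname{sgn}0=+1. \tag{1}$$

A node is *frozen* on an attractor if it is constant there, and *active* otherwise. We use the following rule:

**An active node gives up one input. A frozen node acquires one with probability $\varepsilon$.**

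The rule of [8] is $\varepsilon=1$. With $D=\lceil\ln N\rceil$, the algorithm reads:

(1) Start from arbitrary in-degrees $k_i\le D$.

(2) Draw the source and the sign of every link independently and uniformly.

(3) Keeping this network fixed, iterate Eq. (1) from a random state until the attractor is reached, however long that takes.

(4) Pick a node $i$ uniformly. If it is active, lower $k_i$ by one. If it is frozen and $k_i<D$, raise $k_i$ by one with probability $\varepsilon$.

(5) Return to step 2.

Step 2 is a strong form of the neutral noise of [8], where one sign is reversed per iteration. It uses no information about the dynamics.

Call a link *pivotal* if reversing its value changes the output of its target. For $k$ independent unbiased values, the mean number of pivotal links is

$$s_k=k\,2^{1-k}\binom{k-1}{\lfloor (k-1)/2\rfloor}=1,\,1,\,\tfrac32,\,\tfrac32,\,\tfrac{15}8,\,\tfrac{15}8,\dots\qquad(k\ge1),$$

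and $s_0=0$. These numbers tend to infinity, with increments between 0 and 1. Let $\pi_k$ be the fraction of nodes with $k$ inputs. The mean connectivity and the average sensitivity are $K=\sum_k k\pi_k$ and $\lambda=\sum_k s_k\pi_k$. Define

$$w_k=\frac1{s_1s_2\cdots s_k}\quad(w_0=1),\qquad \pi_k^*=\frac{w_k}{\sum_l w_l},\qquad K^*=\sum_k k\pi^*_k\approx2.08 .$$

Since $s_k\pi^*_k=\pi^*_{k-1}$, this law has $\lambda=1$ exactly. It is the law that Haruna [13] obtained for a different rule at its tuned point. Here it is selected for every exponent $\alpha$.

**Theorem 1.** *Let $\varepsilon=N^{-\alpha}$ with $0<\alpha<1$, and put $\kappa=\min(\alpha,1-\alpha)/720$. Let $\langle\cdot\rangle$ denote the expectation averaged over the first $T$ iterations. For large $N$, every initial condition and every $T\ge N^4$,*

$$\Big\langle\,|\lambda-1|+|K-K^*|+\sum_k|\pi_k-\pi_k^*|\,\Big\rangle\le N^{-\kappa}.$$

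*In particular, the bound holds in the stationary state.*

The explanation offered in [8] refers to random networks, whose in-degrees are Poissonian. To examine it, let step 2 draw the target of every link as well, so that only the number of links evolves. Replace the bound $k_i\le D$ by $K\le K_{\max}$, a constant exceeding the values $K_c$ and $K_\varepsilon$ defined next. Put $g_0=0$ and

$$g_k(u)=s_k\int_0^u(1-v^2)^{\lfloor (k-1)/2\rfloor}dv,\qquad G(K,u)=\sum_k e^{-K}\frac{K^k}{k!}\,g_k(u). \tag{2}$$

Let $K_c$ solve $\sum_k e^{-K}K^ks_k/k!=1$, as in [3]. Let $K_\varepsilon$ solve $G(K,u_\varepsilon)=u_\varepsilon$, where $u_\varepsilon=\varepsilon/(1+\varepsilon)$.

**Theorem 2.** *In the stationary state of this random-network version, the following hold with probability tending to one.*

*(a) If $\varepsilon=N^{-\alpha}$ with $0<\alpha<1$, then $|K-K_c|\le N^{-\kappa}$.*

*(b) If $\varepsilon\in(0,1]$ and $\eta>0$ are fixed, then $K\ge K_\varepsilon-\eta$. Here $K_\varepsilon>K_c$, and $K_1>2$.*

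Thus the unbiased rule stays a finite distance inside the chaotic phase. Equation (2) gives $K_1\approx2.01$, which may be why simulations extrapolate to 2.

Both theorems rest on the fact that $\lambda=1$ is a phase boundary for the true attractors. From now on $N$ is large. A quantity is *negligible* if it is $O(N^{-A})$ for every $A$, uniformly in the in-degrees. An event has *overwhelming* probability if its complement has negligible probability.

**Theorem 3.** *Fix in-degrees $k_i\le D$, draw the links as in step 2, and let $N^{-1/20}\le\delta\le D^{-10}$.*

*(a) If $\lambda\le1-\delta$, then with overwhelming probability every attractor has fewer than $\delta^{-3}$ active nodes.*

*(b) If $\lambda\ge1+\delta$, then with probability at least $\delta^9$ every attractor has more than $\delta^3N$ active nodes.*

We use two standard inequalities [16]. A sum of independent Bernoulli variables with mean $\mu$ deviates from $\mu$ by $t$ or more with probability at most $2e^{-t^2/(2\mu+2t)}$ (Chernoff). For a function of $n$ independent variables, each of which can change it by at most 1, the corresponding bound is $2e^{-2t^2/n}$ (bounded differences).

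To describe attractors we use *patterns* $X\in\{+,-,*\}^N$. A pattern stands for the subcube of states that agree with it at all unstarred nodes, and $|X|$ is its number of starred nodes. A link is *open* if its source is starred. Let $F_i(X)$ be the output of node $i$ if that output is the same for all values on its open links, and $*$ otherwise.

Fix $X$ with $|X|=uN$. The links are then independent: each is open with probability $u$ and otherwise carries an unbiased value, whatever the signs in $X$. This lets us sum over patterns in the way that [6,7] sum over states.

Let $h(p)$ be the probability of output $+$ when each of $k$ values is $+$ with probability $p$. Setting all open links to $+$ and then to $-$ gives

$$P(F_i(X)=*)=h\big(\tfrac{1+u}2\big)-h\big(\tfrac{1-u}2\big).$$

We have $h'(p)=k\binom{k-1}{j}p^j(1-p)^{k-1-j}$ with $j=\lfloor(k-1)/2\rfloor$, so this probability is the function $g_k(u)$ of Eq. (2). Put $g=\sum_k\pi_kg_k$. Always $g_k(u)\le s_ku$, and $g_k(u)\le s_k(u-u^3/3)$ for $k\ge3$. Since $\sum_{k\ge3}s_k\pi_k\ge\lambda-1+\pi_0$,

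$$g(u)\le\lambda u,\qquad g(u)\le\lambda u-(\lambda-1+\pi_0)\,u^3/3. \tag{3}$$

**Lemma 1.** *Suppose that $\eta>0$, $\eta^2n_0\ge D^2$, and $g(u)\le(1-\eta)u$ for $n_0/N\le u\le1$. Then with overwhelming probability every attractor has fewer than $n_0$ active nodes.*

*Proof.* The map $F$ preserves inclusion. Its iterates from the all-star pattern therefore decrease to a fixed pattern, which describes the frozen core [4] and contains every attractor. Fix a star set $S$ of size $n=uN$. Summing $P(F(X)=X)$ over the signs of $X$ gives

$$\prod_{i\in S}g_{k_i}(u)\prod_{i\notin S}\big(1-g_{k_i}(u)\big).$$

The sum of this over $S$ is the probability that independent Bernoulli variables with total mean $Ng(u)$ add up to $n$. For $n\ge n_0$ it is at most $2e^{-\eta^2n/2}$, and the sum over these $n$ is negligible. ∎

With Eq. (3), this proves Theorem 3(a).

A lower bound on activity needs a different object, because correlated active inputs can cancel at a node. Call $X$ *admissible* if $X_i=F_i(X)$ at every node with at most one open link. Call it *simple* if no node has more than one open link. Two facts will be used.

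- The *hull* of an attractor, the smallest pattern containing it, is admissible. At a node with at most one open link, the input vectors allowed by the hull are exactly those occurring on the attractor, and the update permutes the attractor.
- The *join* of two admissible patterns, the smallest pattern containing both, is admissible. At a node with at most one open link in the join, the allowed input vectors are the union of those allowed by the two patterns.

We shall also cut two links with different targets from their sources. These *free* links get coordinates $x_1,x_2\in\{+,-,*\}$ of their own, which are appended to the pattern but not counted in $|X|$. A free link carries the value of its coordinate, and is open if that is $*$. Both facts remain true, with the hull of an attractor of the uncut network recording the values on these two links.

**Lemma 2.** *Let $N^{-1/20}\le\delta\le D^{-10}$, and let there be zero or two free links. Write $\nu_k(X)$ for the number of starred nodes with $k$ inputs.*

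*(a) With overwhelming probability, every admissible $X$ with $\delta^{-3}\le|X|\le\delta^3N$ satisfies*

$$\sum_k\big|\nu_k(X)-s_k\pi_k|X|\big|\le\delta|X|/2. \tag{4}$$

*Inequality (4) forces $|\lambda-1|\le\delta/2$.*

*(b) With probability $1-O(D^2\delta^{11})$, every admissible $X$ with $|X|<\delta^{-3}$ is simple.*

*Proof.* Fix the free coordinates and a star set $S$ of size $n=uN$. Let $m_i$ be the number of open links into $i$. Summing the probability of admissibility over the signs of $X$ gives $\prod_{i\in S}a_i\prod_{i\notin S}b_i$, where

$$a_i=P(m_i\le1,\,F_i=*)+P(m_i\ge2),\qquad b_i=P(m_i\le1,\,F_i\ne*)+2P(m_i\ge2).$$

These numbers depend on $S$ only through $u$. At the targets of the free links we use $a_i+b_i\le3$. At every other node $P(m_i\ge2)\le D^2u^2/2$ and $P(m_i\le1,F_i=*)=s_{k_i}u(1-u)^{k_i-1}$. Hence

$$a_i+b_i\le1+D^2u^2,\qquad p_i:=\frac{a_i}{a_i+b_i}=s_{k_i}u+O(D^2u^2).$$

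Let the random set $\tilde S$ contain each node $i$ independently with probability $p_i$. There are at most nine choices of free coordinates. So the mean number of admissible patterns whose star set lies in a given family $\mathcal S$ of $n$-element sets is at most

$$81\,e^{D^2un}\,P(\tilde S\in\mathcal S).$$

In case (a), the number of nodes of $\tilde S$ with $k$ inputs has mean $s_k\pi_kn+O(D^2\delta^3n)\le2Dn$. A violation of (4) requires a deviation of at least $\delta n/(5D)$ from this mean for some $k$. That has probability at most $2(D+1)e^{-\delta^2n/(CD^3)}$, with $C$ an absolute constant. The exponent dominates $D^2un\le\delta^2n/D^8$, and $\delta^2n/D^3\ge D^7$. The sum over $n$ is therefore negligible. The last claim follows from $\sum_k\nu_k=|X|$.

In case (b), demanding $m_i\ge2$ at a given node replaces its total weight $a_i+b_i$ by $3P(m_i\ge2)$. We have $\sum_iP(m_i\ge2)\le D^2n^2/N+2Dn/N$ and $e^{D^2un}\le2$. Summing over $n<\delta^{-3}$ gives $O(D^2\delta^{-9}/N)=O(D^2\delta^{11})$. ∎

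In the chaotic phase, then, an attractor is either very small or large. Small attractors cannot simply be excluded by counting, because the mean number of fixed points is exactly 1 in both phases (compare [7]). We show instead that they form clusters whose mean number is at most 1, and that this number fluctuates. It must then sometimes be zero.

*Proof of Theorem 3(b).* Put $n_0=\delta^{-3}$ and $\gamma=\delta^3$, and free two links with different targets. Let $\mathcal E$ be the event that every admissible pattern with at most $\gamma N$ stars has fewer than $n_0$ stars and is simple. It depends only on the cut network. By Lemma 2, $P(\mathcal E^c)=O(D^2\delta^{11})$.

Call $W$ a *trap* if it is admissible and simple, has $|W|<n_0$, and is not strictly contained in an admissible pattern with fewer than $2n_0$ stars. Distinct traps are disjoint. Indeed, the join of two intersecting traps has fewer than $2n_0$ stars and so equals both.

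On $\mathcal E$, every admissible pattern with at most $\gamma N$ stars lies in a trap, namely a maximal such pattern containing it. Also on $\mathcal E$, the join of two distinct traps has more than $\gamma N$ stars. They therefore have opposite signs at no fewer than $\gamma N/2$ nodes.

Give a trap the weight $2^{f-2}$, where $f\in\{0,1,2\}$ counts its starred free coordinates. Let $M$ be the total weight of all traps, and $M'$ that of the traps with $f\ge1$. We claim that

$$E[M]\le1,\qquad E[M']\le1-\theta,\qquad\theta=\delta^2/(20D^2). \tag{5}$$

Call an admissible pattern $(\sigma,x_1,x_2)$ with no stars at all a *solution*. Fix a pattern $W$. Whether it is a trap does not depend on the signs of the links leaving its starred nodes, since these links are open in $W$ and in every larger pattern. Condition on everything except these signs, and suppose that $W$ is a trap.

The unstarred nodes satisfy their equations throughout $W$, because $W$ is simple and admissible. At any point $(\sigma,x_1,x_2)$ of $W$, the open links that are not free carry independent unbiased values. For given $x_1,x_2$, the law of the outputs of the starred nodes therefore does not depend on $\sigma$. The probabilities that these outputs reproduce $\sigma$ thus add up to 1 when summed over the starred entries of $\sigma$. So $W$ contains $2^f$ solutions on average. By disjointness, $4E[M]$ is at most the mean number of solutions, and $4E[M']$ is the mean number of solutions lying in a trap with $f\ge1$.

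Given the sources, pairs consisting of a choice of signs and a solution correspond bijectively to assignments of values to all links. The values determine $\sigma$, and then the signs. There are two more links than signs. Hence the mean number of solutions with any property is 4 times the probability of that property in the *planted* ensemble, where sources and values are independent and uniform. This gives $E[M]\le1$.

If a solution lies in a trap with $x_q=*$, then by induction every node reached from free link $q$ along pivotal links is starred. So fewer than $n_0$ nodes are reached. To finish the proof of (5), we show that in the planted ensemble both free links reach at least $n_0$ nodes with probability at least $\theta$.

Pivotality depends only on the values. Both free links are pivotal with probability at least $D^{-2}$. The total number of pivotal links has mean $\lambda N$ and variance at most $D^2N$. It is thus at least $(1+\delta/2)N$, except with probability at most $4D^2/(\delta^2N)$. Condition on values with both properties.

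Explore from the first target, setting the second aside. In each step take one reached node and reveal, target by target, which pivotal links into unreached nodes start there. Stop as soon as $n_0$ nodes are reached. Then do the same from the second target among the remaining nodes. At most $2n_0+2$ nodes are used in all.

In each step, an unreached node with $m$ pivotal links is hit with probability at least $(m/N)(1-D/N)$, independently of the others. The number of hits is thus a sum of independent Bernoulli variables with mean at least $1+t$, where $t=\delta/3$. Let $A$ count the reached nodes not yet explored. Since $(1+t)(1-e^{-t})\ge t$, the process $e^{-tA}$ is a supermartingale. Each exploration therefore succeeds with probability at least $1-e^{-t}\ge\delta/4$, and (5) follows.

Now reconnect the free links, with random sources $j_q$ and signs $c_q$. Say that a trap $W$ *matches* if, for $q=1,2$, either $x_q=*$ or $x_q=c_qW_{j_q}\in\{+,-\}$. Let $Z$ count the matching traps. Given the cut network, $Z$ has mean at most $M$. Hence $E[Z]\le1$, which implies

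$$P(Z\ge2)\le P(Z=0). \tag{6}$$

By (5) and Markov's inequality, $P(M'<1)\ge\theta$. Consider a cut network in $\mathcal E$ with $M'<1$, so that $M'$ is $0$ or $1/2$.

- If it has at most two traps, then $M\le3/4$. So $Z=0$ with conditional probability at least $1/4$.
- If it has at least three, choose three. At each node starred in none of them, two of them agree. Some pair therefore has equal signs at no fewer than $N/4$ nodes, as well as opposite signs at no fewer than $\gamma N/2$. Whatever the free coordinates of this pair, each reconnected link suits both traps with probability at least $\gamma/4$. So $Z\ge2$ with conditional probability at least $\gamma^2/16$.

Together with (6), this gives

$$2P(Z=0)\ge P(Z\ne1)\ge\big(\theta-P(\mathcal E^c)\big)\gamma^2/16 .$$

On $\mathcal E$, the hull of an attractor with at most $\gamma N$ active nodes lies in a trap. That trap matches unless $j_1$ or $j_2$ is starred in it. The mean number of traps is at most 4, so this exception has probability at most $8n_0/N$. The probability that no such attractor exists is therefore at least

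$$P(Z=0)-P(\mathcal E^c)-8n_0/N\ \ge\ \frac{\delta^8}{640D^2}-O(D^2\delta^{11})\ \ge\ \delta^9 .\qquad∎$$

We can now follow the evolution itself.

*Proof of Theorem 1.* Put $\xi=N^{-3\kappa}$ and $\delta=\xi^{12}$. Both lie in the range allowed in Lemma 2 and Theorem 3, and

$$\delta^{-20}/N\le\varepsilon\le\delta^{20}.$$

Given the in-degrees, let $Nr_k$ be the mean number of active nodes with $k$ inputs, and let $r=\sum_kr_k$. In one iteration a node moves from $k$ to $k-1$ with probability $r_k$, and from $k<D$ to $k+1$ with probability $\varepsilon(\pi_k-r_k)$.

The *drift* of a function $\varphi$ of the in-degrees is its conditional mean change in one iteration. Its time average telescopes. Since $T\ge N^4$,

$$|\langle\text{drift of }\varphi\rangle|\le2N^{-3/2}\le\varepsilon\delta^{20}\qquad\text{whenever }|\varphi|\le N^{5/2}. \tag{7}$$

Taking $\varphi$ to be the number of links gives $\langle r\rangle\le2\varepsilon$.

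*(i) The network is rarely chaotic.* Let

$$\Phi=\sum_i\big(s_{k_i}+\delta k_i/D\big)-(1+2\delta)N,\qquad\Phi_+=\max(\Phi,0).$$

An addition raises $\Phi$ by at most 2. A deletion lowers it by between $\delta/D$ and 2. If $\Phi>0$ then $\lambda>1+\delta$, and Theorem 3(b) gives $r\ge\delta^{12}\ge4\varepsilon D/\delta$. The drift of $\Phi_+^2$ is therefore at most

$$2\Phi_+(2\varepsilon-\delta r/D)+4(\varepsilon+r)\le-(\delta/D)\,\Phi_+r+4(\varepsilon+r).$$

By (7), $\langle\Phi_+r\rangle\le13\varepsilon D/\delta$. Where $\lambda>1+3\delta$ we have $\Phi\ge\delta N$, $r\ge\delta^{12}$ and $\lambda\le D$. Hence

$$\langle r\,\mathbf 1\{\lambda>1+3\delta\}\rangle\le\varepsilon\xi,\qquad\langle(\lambda-1)_+\rangle\le4\delta. \tag{8}$$

*(ii) Large attractors cause few deletions.* Let $r^{\rm big}$ be the contribution to $r$ from attractors with more than $\xi^3N$ active nodes. We claim that

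$$\langle r^{\rm big}\rangle=O(\varepsilon\xi). \tag{9}$$

By (8) we may assume $\lambda\le1+3\delta$. Suppose first that $\pi_0\ge\xi^5$. The second bound in (3) increases with $\lambda$, so for $u\ge\xi^3$

$$g(u)\le(1+3\delta-\xi^{11}/3)\,u\le(1-\delta)u .$$

Then $r^{\rm big}$ is negligible by Lemma 1.

It remains to treat $\pi_0<\xi^5$. Since $\lambda\ge1-\pi_0+\frac12\sum_{k\ge3}\pi_k$, we then have $\sum_{k\ge3}\pi_k\le3\xi^5$ and $K\le3$. For $\rho\ge\xi^5$, consider the function $\min\{N(\pi_0+\dots+\pi_{k-1}),\lceil\rho N\rceil\}$. Below its ceiling it rises by one with probability $r_k$. It falls by one with probability at most $\varepsilon\lceil\rho N\rceil/N$. So (7) gives

$$\langle r_k\,\mathbf 1\{\pi_0+\dots+\pi_{k-1}<\rho\}\rangle\le2\varepsilon\rho. \tag{10}$$

If $\pi_0+\pi_1<\xi^4$, at least half of the active nodes of a large attractor have two inputs. Then $r^{\rm big}\le2r_2$, and by (10) this case contributes at most $4\varepsilon\xi^4$.

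Otherwise $\pi_1\ge\xi^4/2$. Call a node with one input a *leaf* if it is the source of no link into another node. Since $K\le3$, the number $\Lambda$ of leaves has mean at least $\pi_1N/25$. By bounded differences, $\Lambda\ge\pi_1N/50$ with overwhelming probability. The source of a leaf is uniform and does not influence any other node, and the leaf is active if its source is another active node. Writing $S$ for the active set, we get

$$Nr_1\ge E\big[\Lambda\,(|S|-1)_+\big]/N .$$

Hence $r_1\ge\pi_1r^{\rm big}/100$, up to a negligible term. By (10) with $k=1$ and $\rho=\xi^5$, this case contributes $O(\varepsilon\xi)$. This proves (9).

*(iii) Deletions follow the sensitivities.* Attractors with fewer than $\xi^{-3}$ active nodes contribute at most $\xi^{-3}/N\le\varepsilon\xi$ to $r$. Let $r^{\rm mid}$ be the contribution of those with between $\xi^{-3}$ and $\xi^3N$ active nodes. Apply Lemma 2(a), with $\xi$ in place of $\delta$, to their hulls. Together with (9) and $\langle r\rangle\le2\varepsilon$, it gives

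$$\Big\langle\sum_k|r_k-r^{\rm mid}s_k\pi_k|\Big\rangle+\big\langle r^{\rm mid}|\lambda-1|\big\rangle=O(\varepsilon\xi). \tag{11}$$

*(iv) An entropy selects $\pi^*$.* Put $y_k=\sqrt{\pi_k}$ and $z_k=\sqrt{s_{k+1}\pi_{k+1}}$, and define

$$V=\sum_k\ln\frac{(N\pi_k)!}{w_k^{N\pi_k}},\qquad H^2=\sum_{k<D}(y_k-z_k)^2 .$$

Note that $\sum_{k<D}y_k^2=1-\pi_D$ and $\sum_{k<D}z_k^2=\lambda$. The moves $k\to k+1$ and $k+1\to k$ change $V$ by

$$\Delta_k^+=\ln\frac{z_k^2+s_{k+1}/N}{y_k^2},\qquad\Delta_k^-=\ln\frac{y_k^2+1/N}{z_k^2}.$$

Moves out of an empty class are omitted, and all other changes are $O(D)$. By (11), replacing the two transition probabilities by $\varepsilon y_k^2$ and $r^{\rm mid}z_k^2$ alters the averaged drift of $V$ by $O(D\varepsilon\xi)$. The inequalities $\ln x\le2(\sqrt x-1)$ and $\ln x\le x-1$ give, respectively,

$$\sum_{k<D}y_k^2\Delta_k^+\le-H^2+\lambda-1+\pi_D+\frac{2D}{\sqrt N},\qquad\sum_{k<D}z_k^2\Delta_k^-\le1-\lambda+\frac DN .$$

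Using (7), (8) and (11), and dividing by $\varepsilon$, we obtain

$$\langle H^2-\pi_D\rangle=O(D\xi). \tag{12}$$

Iterating $y_{k+1}=z_k/\sqrt{s_{k+1}}$ gives, for $k\le D$,

$$y_k=y_0\sqrt{w_k}+\sum_{l<k}(z_l-y_l)\sqrt{w_k/w_l},\qquad w_k/w_l=O\big((2/3)^{k-l}\big). \tag{13}$$

At $k=D$, the Cauchy–Schwarz inequality yields $\pi_D\le2w_D+O(H^2/s_D)$. Since $s_k\to\infty$, the number $w_D$ is negligible and the second term is at most $H^2/2$. So (12) gives $\langle H^2\rangle=O(D\xi)$.

By (13) and Young's inequality, $\|y-y_0\sqrt w\|_2=O(H)$, up to a negligible tail. Both $y$ and $\sqrt{\pi^*}$ are unit vectors, and the latter is parallel to $\sqrt w$. Hence

$$\sum_k|\pi_k-\pi_k^*|\le2\|y-\sqrt{\pi^*}\|_2\le4\|y-y_0\sqrt w\|_2 .$$

Up to negligible terms, $|\lambda-1|$ and $|K-K^*|$ are at most $D$ times this sum. The average in the theorem is thus $O(D^{3/2}\xi^{1/2})$, which is below $N^{-\kappa}$. ∎

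*Proof of Theorem 2.* The number of links $L=KN$ is a birth–death chain. If $r(L)$ is the mean active fraction, its stationary law $\mu$ satisfies

$$\frac{\mu(L+1)}{\mu(L)}=\frac{\varepsilon\,[1-r(L)]}{r(L+1)}. \tag{14}$$

Each in-degree is binomial with bounded mean. By the binomial tail bound and bounded differences, with overwhelming probability all in-degrees are at most $D$ and $\pi$ is within $N^{-1/3}$ of the Poisson law in total variation. Given the in-degrees, Lemma 1 and Theorem 3 apply.

(a) Take $\delta$ as in the previous proof. The Poisson mean of $s_k$ has derivative at least $e^{-K}$ in $K$. So for a suitable constant $C$, Theorem 3 gives $r\le2\delta^{-3}/N\le\varepsilon/4$ when $K\le K_c-C\delta$. It gives $r\ge\delta^{12}/2\ge2\varepsilon$ when $K\ge K_c+C\delta$. The ratio (14) is at least 2 in the first range and at most $1/2$ in the second. Thus $|K-K_c|\le2C\delta$ with overwhelming probability.

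(b) By (2), each $g_k$ is concave. It is also nondecreasing in $k$. Indeed, $g_{2j+1}=g_{2j+2}$, while for $k\ge1$ the difference $g_{k+2}-g_k$ vanishes at 0 and 1 and its derivative changes sign once, from positive to negative. Hence, for $0<u<1$, $G(K,u)$ increases strictly from 0 to 1 with $K$. Since $G(K_c,u)<u$, we have $K_\varepsilon>K_c$.

For small $\eta$, choose $u'<u_\varepsilon$ and $\eta'>0$ with $G(K_\varepsilon-\eta/2,u')\le(1-2\eta')u'$. Let $K\le K_\varepsilon-\eta/2$. By monotonicity and concavity, $g(u)\le(1-\eta')u$ for all $u\ge u'$, with overwhelming probability. Lemma 1 gives $r\le u'+o(1)$. Because $\varepsilon(1-u')/u'>1$, the ratio (14) exceeds a constant greater than 1 throughout this range. So $K<K_\varepsilon-\eta$ is exponentially unlikely.

Finally, $g_k(\frac12)=0,\frac12,\frac12,\frac{11}{16},\frac{11}{16},\frac{203}{256},\frac{203}{256}$ for $k=0,\dots,6$. Bounding the remaining $g_k$ by 1 gives

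$$e^2\big[G(2,\tfrac12)-\tfrac12\big]\le-\tfrac12+\tfrac38+\tfrac5{48}+\tfrac12\big(e^2-\tfrac{331}{45}\big)<0,$$

so $K_1>2$. ∎

The mechanism is not tied to threshold units. Suppose that step 2 also gives each node a uniformly random Boolean function of its link values, as in the annealed variant of [9]. Then $s_k=k/2$, and *Theorems 1 and 3 hold with $\pi^*$ the Poisson law of mean $K^*=2$*, the critical Kauffman ensemble.

To see this, condition also on the functions when counting solutions. The threshold form then enters only through Eq. (3) and part (ii). A node with $m$ open links now has $F_i=*$ with probability $1-2^{1-2^m}$. This is at most $m/2$, and at most $7m/16$ for $m\ge2$. Hence $g_k(u)\le s_ku$ for all $k$, and $g_k(u)\le s_k(u-u^2/8)$ for $k\ge2$. It follows that

$$g(u)\le\lambda u-(\lambda-\tfrac12)\,u^2/8 .$$

For $\lambda\le1+3\delta$ and $u\ge\xi^3$, this is at most $(1-\delta)u$. So (9) follows directly from (8) and Lemma 1, and the rest of the argument is unchanged.

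The results have limits. They need the fast noise of step 2. With the slower noise of [8], the surviving links become correlated with the activity of their sources, and we have not determined the limit of that process. We have not optimized $\kappa$, and Theorem 2(b) is only a lower bound on $K$.

One conclusion does not depend on the noise. If every selected frozen node gains a link, the balance of additions and deletions makes half of the nodes active on average in any stationary state. By Lemma 1, a random network at $K_c$ has only $o(N)$ active nodes. The unbiased rule therefore cannot produce critical random networks. The same lemma bounds the limiting active fraction by the largest root of $G(K,u)=u$, which tends to zero as $K\downarrow K_c$. So the frozen fraction has no step at $K_c$.

For neural and genetic networks, these results suggest caution in reading a connectivity near 2 as evidence of criticality. A Poissonian threshold network with $K=2$ is chaotic, while one with in-degree law $\pi^*$ is critical at $K\approx2.08$. The present mechanism has more specific signatures: a small fraction of active nodes, growth that is rare compared with pruning per eligible node, and in-degrees obeying $\pi_{k+1}/\pi_k=1/s_{k+1}$.

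In conclusion, under fast neutral noise a local rule that tests one node on the true attractor drives threshold and Boolean networks to exact criticality, from any initial condition and in polynomially many iterations. The growth probability may be any power of $N$ strictly between $1/N$ and 1. On random networks, any fixed growth probability leaves the system chaotic.

**References**

[1] S. A. Kauffman, J. Theor. Biol. **22**, 437 (1969); *The Origins of Order* (Oxford University Press, 1993).

[2] B. Derrida and Y. Pomeau, Europhys. Lett. **1**, 45 (1986).

[3] T. Rohlf and S. Bornholdt, Physica A **310**, 245 (2002).

[4] H. Flyvbjerg, J. Phys. A **21**, L955 (1988); see also B. Samuelsson and J. E. S. Socolar, Phys. Rev. E **74**, 036113 (2006).

[5] T. Łuczak and J. E. Cohen, Random Struct. Algorithms **2**, 327 (1991); J. F. Lynch, Physica D **172**, 49 (2002).

[6] B. Samuelsson and C. Troein, Phys. Rev. Lett. **90**, 098701 (2003).

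[7] S. Marcus, A. M. Turner, G. Bunin and B. Derrida, arXiv:2603.01008.

[8] S. Bornholdt and T. Rohlf, Phys. Rev. Lett. **84**, 6114 (2000).

[9] M. Liu and K. E. Bassler, Phys. Rev. E **74**, 041910 (2006).

[10] T. Rohlf and S. Bornholdt, in *Adaptive Networks*, edited by T. Gross and H. Sayama (Springer, 2009), p. 73.

[11] F. Droste, A.-L. Do and T. Gross, J. R. Soc. Interface **10**, 20120558 (2013).

[12] R. Dickman, M. A. Muñoz, A. Vespignani and S. Zapperi, Braz. J. Phys. **30**, 27 (2000).

[13] T. Haruna, arXiv:1704.08586.

[14] B. Ráth and B. Tóth, Electron. J. Probab. **14**, 1290 (2009).

[15] C. Hoffman, T. Johnson, M. Junge and J. Meisel, arXiv:2605.00207.

[16] C. McDiarmid, in *Probabilistic Methods for Algorithmic Discrete Mathematics* (Springer, 1998), p. 195.
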